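\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gf}{\mathfrak g}
\newcommand{\Df}{\mathfrak D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sr}{\mathscr S}
\newcommand{\Lp}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Atomic Decomposition on Filtered Lie Groups]{A Short Proof of the Atomic Decomposition of Local Hardy Spaces on Filtered Lie Groups}
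\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the atomic decomposition of the local Hardy spaces $h^p$ on a filtered Lie group with polynomial growth, and of the identity $h^p=F^{p,2}_0$. Calzi and Rizzo obtained both results when the group is nilpotent or $p$ is not too small. The present argument needs neither restriction and avoids the Calder\'on--Zygmund decomposition of distributions.
\end{abstract}

\maketitle

\section{Introduction}

Fefferman and Stein~\cite{FeS} described the Hardy spaces $H^p(\R^n)$ by means of maximal functions, and Coifman~\cite{Co} and Latter~\cite{La} showed that for $p\le1$ their elements are sums of atoms. Goldberg~\cite{Go} introduced the local spaces $h^p(\R^n)$, in which only small atoms are required to have vanishing moments. Folland and Stein~\cite{FoS} carried the global theory over to homogeneous groups.

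Recently, Calzi and Rizzo~\cite{CR} defined local Hardy spaces on any connected Lie group $G$ with polynomial growth and filtered Lie algebra. They have two main results. The first is an atomic decomposition of $h^p(G;Z)$, where $Z$ is a Banach space~\cite[Theorem 4.19]{CR}. The second is the identity $h^p(G;H)=F^{p,2}_0(G;H)$, where $H$ is a Hilbert space~\cite[Theorem 5.2]{CR}. Following Folland and Stein, they start from a Calder\'on--Zygmund decomposition in which a polynomial is subtracted on each Whitney ball. Polynomials attached to different centres must then be compared. For this reason they assume that $G$ is nilpotent, or that $p$ is so large that only constants occur.

In this paper we prove both theorems in a simpler way, and for every $G$ and $p$. We write $f$ as a telescoping series $\sum_j f*(\Phi_j-\Phi_{j-1})$, where $(\Phi_j)$ is an approximate identity. Given a Lipschitz function $\sigma$, we keep near each point $x$ only the terms whose scale exceeds $\sigma(x)$. Up to a single term, what is left at $x$ is an average of $f$, which the maximal function controls. We then raise $\sigma$ by adding one cone at a time. Each addition changes the truncated series by a bounded function supported in a ball. Its moments are so small that they can be moved to a large atom, for which no cancellation is required. Thus no polynomial projections, Whitney partitions of unity or density arguments are needed, and compact groups need no separate treatment. The same cones also prove the inclusion $F^{p,2}_0\subseteq h^p$, so that we do not need singular integrals on vector-valued Hardy spaces.

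Several ingredients come from earlier work. Cutting a reproducing formula along tents, and bounding the pieces by telescoping, is Calder\'on's method~\cite{Cal}; see also Wilson~\cite{Wi}. The closest arguments known to us are those of Dekel, Kerkyacharian, Kyriazis and Petrushev~\cite{DKKP} and of Song and Yan~\cite{SY}. Both intersect the region between two tents with upward cones over Whitney balls. The former relies on the commutativity of convolution, and the latter on finite propagation speed, neither of which is available here. We depart from them in two ways. We order the tents of all levels at once, so that every piece lies between two Lipschitz graphs and one estimate suffices. We also cut off $f$ before convolving, so that the kernels need not be factorized. Approximate moment conditions are familiar for $h^p(\R^n)$; see~\cite{DLPV} and the references therein. Our treatment of the square function follows the tent space method of Coifman, Meyer and Stein~\cite{CMS} and of Frazier and Jawerth~\cite{FJ}. No result proved in~\cite{CR} is used.

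Section~\ref{sec:2} fixes the notation and lists the facts which we quote. Section~\ref{sec:3} introduces local Hardy spaces and atoms. The atomic decomposition is proved in Section~\ref{sec:4}, and the identification with $F^{p,2}_0$ in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

The constants implicit in $\lesssim$ and $\asymp$ may depend on $G$ and on the parameters and auxiliary functions fixed along the way. They do not depend on the Banach space $Z$, on the distribution under consideration, or on points and scales, unless we say so. We denote the norm of $Z$ by $\abs{\,\cdot\,}$ and the integer part of $s$ by $[s]$.

\subsection{Filtered Groups}

Let $G$ be a connected Lie group with polynomial growth, and let $\beta$ be a Haar measure on $G$, which is then bi-invariant. The Lie algebra $\gf$ carries a scalar product and an admissible filtration $(\gf_\lambda)$, as in~\cite[Section 2]{CR}. Choose an orthonormal basis $X_1,\dots,X_n$ of $\gf$ such that each $\gf_\lambda$ is spanned by the $X_i$ whose degree $d_i$ is at most $\lambda$. Then
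\begin{equation}\label{eq:bracket}
d_i\ge1,\qquad [X_i,X_j]=\sum_{k\colon d_k\le d_i+d_j}c_{ij}^kX_k .
\end{equation}
Set $\dd_0=\min_i d_i$, $\dd_M=\max_i d_i$ and $Q=\sum_i d_i$; the last number is the homogeneous dimension $Q_*$ of~\cite{CR}. We identify $\gf$ with $\R^n$, and put $\delta_tv=(t^{d_i}v_i)_i$ and $d_\alpha=\sum_i\alpha_id_i$ for $\alpha\in\N^n$. For a word $I=(i_1,\dots,i_k)$, let $\abs I=k$ and $d_I=d_{i_1}+\dots+d_{i_k}$, and let $X_I=X_{i_1}\cdots X_{i_k}$ act as a left-invariant operator. We write
\[
\norm u_{(m)}=\max_{\abs I\le m}\norm{X_Iu}_\infty .
\]

The control modulus $\abs{\,\cdot\,}_*$ of the filtration defines a left-invariant distance $d(x,y)=\abs{y^{-1}x}_*$. It induces the topology of $G$, and its open balls $B(x,r)$ are relatively compact. By~\cite[Proposition 6.1]{ER} and~\cite[Section 2]{Ca},
\begin{equation}\label{eq:ballbox}
\abs{\exp v}_*\asymp\max_i\abs{v_i}^{1/d_i}\qquad\text{for $v$ near $0$},
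\end{equation}
one has $\beta(B(x,r))\asymp r^Q$ for $r$ in any bounded interval, and there is $D\ge Q$ such that
\begin{equation}\label{eq:doubling}
\beta(B(x,sr))\lesssim s^D\beta(B(x,r))\qquad(s\ge1,\ r>0).
\end{equation}
In particular, the Hardy--Littlewood maximal operator $\Mc$ is bounded on $L^q(G)$ for $q>1$.

We set $(f*g)(x)=\int f(y)g(y^{-1}x)\,\dd\beta(y)$ and $\check g(x)=g(x^{-1})$. Then $X_I(f*g)=f*X_Ig$ and $\langle f*g,u\rangle=\langle f,u*\check g\rangle$. The Schwartz space $\Sr(G)$ is defined by the seminorms $\norm{(1+\abs{\,\cdot\,}_*)^kX_Iu}_\infty$ (see~\cite[Theorem 2.15]{Ca} for equivalent choices), and $C_c^\infty(G)$ is dense in it. The space $\Sr'(G;Z)$ consists of the continuous linear maps $\Sr(G)\to Z$.

\subsection{Exponential Coordinates}

Let $\mathbf U$ be the image under $\exp$ of the largest Euclidean ball about $0$ on which $\exp$ is a diffeomorphism, and let $\log$ be the inverse map on $\mathbf U$. Throughout the paper, $\rho>0$ is any number such that $\overline B(e,\rho)\subseteq\mathbf U$. For each $\alpha\in\N^n$, fix $P_\alpha\in C_c^\infty(G)$ with $P_\alpha(x)=(\log x)^\alpha$ on $B(e,\rho)$.

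Let $V=\{v\colon\max_i\abs{v_i}^{1/d_i}<\varepsilon\}$. We take $\varepsilon$ so small that $\overline V\subseteq\log\mathbf U$, that the next lemma holds, and that, by~\eqref{eq:ballbox}, for some $c\in(0,1)$,
\begin{equation}\label{eq:box}
B(e,ct)\subseteq\exp(\delta_tV)\subseteq B(e,t/2)\qquad(0<t\le1).
\end{equation}

\begin{lem}\label{lem:chart}
Take $m\in\N$. For $u\in C^\infty(G)$, $x\in G$ and $t\in(0,1]$, set $U(v)=u(x\exp\delta_tv)$. Then, for $v\in V$,
\[
\max_{\abs\alpha\le m}\abs{\partial^\alpha U(v)}\asymp\max_{\abs I\le m}t^{d_I}\abs{(X_Iu)(x\exp\delta_tv)} .
\]
\end{lem}

\begin{proof}
Let $E(s)=(1-\mathrm e^{-s})/s$ and $A=\delta_t^{-1}\ad(\delta_tv)\delta_t$. By the formula for the differential of $\exp$, in the chart $v\mapsto x\exp\delta_tv$ one has $\partial_i=\sum_kE(A)_{ki}\,t^{d_k}X_k$. The entries of $A$ are $A_{kj}=\sum_ic_{ij}^kt^{d_i+d_j-d_k}v_i$, and by~\eqref{eq:bracket} no negative power of $t$ occurs. Hence $\norm A\le1$ on $V$ if $\varepsilon$ is small. Then $E(A)$ and $E(A)^{-1}$ are bounded on $V$ together with all their derivatives in $v$, uniformly in $t$. The claim follows by induction on $m$.
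\end{proof}

For $\phi\in C_c^\infty(V)$ and $t\in(0,1]$, define $\phi_t\in C_c^\infty(B(e,t/2))$ by
\[
\int_Gu\,\phi_t\,\dd\beta=\int_Vu(\exp\delta_tv)\,\phi(v)\,\dd v\qquad(u\in C(G)).
\]
Monomials are linearly independent on $V$. Therefore, for each $N\ge1$ there are $\phi^\alpha\in C_c^\infty(V)$, $\abs\alpha<N$, such that
\begin{equation}\label{eq:dual}
\int_V\phi^\alpha(v)\,v^\gamma\,\dd v=\begin{cases}1&\text{if }\gamma=\alpha,\\0&\text{if }\gamma\ne\alpha,\ \abs\gamma<N.\end{cases}
\end{equation}

\begin{lem}\label{lem:moll}
Take a word $I$ and $m\in\N$. For $t\in(0,1]$, the following hold:
\begin{enumerate}
\item $\norm{X_I\phi_t}_\infty+\norm{X_I\check\phi_t}_\infty\lesssim t^{-Q-d_I}$ for each fixed $\phi\in C_c^\infty(V)$;
\item if $\phi=\phi^0$ is as in~\eqref{eq:dual}, then $\norm{u*\check\phi_t-u}_{(m)}\lesssim t^N\norm u_{(m+N)}$ for every $u\in C_c^\infty(G)$.
\end{enumerate}
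\end{lem}

\begin{proof}
(1) Let $\mathcal J$ be the smooth positive density of $\beta$ in exponential coordinates. Then $\phi_t(\exp\delta_tv)=t^{-Q}\phi(v)/\mathcal J(\delta_tv)$, and inversion replaces $v$ with $-v$. Apply Lemma~\ref{lem:chart}.

(2) Fix $y\in G$ and $\abs I\le m$, and set
\[
W(v)=X_I[u(\,\cdot\,\exp v)](y)=\big((\Ad_{\exp(-v)}X_I)u\big)(y\exp v).
\]
By Lemma~\ref{lem:chart} with $t=1$, the derivatives of $W$ of order at most $N$ are $\lesssim\norm u_{(m+N)}$ on $V$. Moreover,
\[
X_I(u*\check\phi_t-u)(y)=\int_V\big(W(\delta_tv)-W(0)\big)\phi(v)\,\dd v .
\]
In the Taylor expansion of $W$ at $0$, the terms of order less than $N$ contribute nothing, by~\eqref{eq:dual}. The remainder is $\lesssim t^N\norm u_{(m+N)}$, since $\abs{\delta_tv}\le t\abs v$.
\end{proof}

\subsection{Triebel--Lizorkin Spaces}\label{sub:TL}

This subsection is only needed in Section~\ref{sec:5}. Let $\Lc$ be a formally self-adjoint weighted subcoercive operator of degree $\Df$. Then $\Lc$ and its transpose $\Lc^\dag$ are linear combinations of the $X_I$ with $d_I\le\Df$, and $\Lc$ is essentially self-adjoint on $C_c^\infty(G)$. The only other property of $\Lc$ that we use is~\cite[Corollary 2.27]{Ca}, in the following form. If $(m_j)_{j\ge0}$ is bounded in $C_c^\infty(\R)$, then $m_j(2^{-j\Df}\Lc)u=u*k_j$, where, for every $I$ and every $L>0$,
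\begin{equation}\label{eq:kernel}
\abs{X_Ik_j(x)}+\abs{X_I\check k_j(x)}\le C_{I,L}\,2^{j(Q+d_I)}(1+2^j\abs x_*)^{-L}.
\end{equation}
Suppose that the $m_j$, $j\ge1$, vanish on a fixed neighbourhood of $0$. Applying this result to $s^{-\ell}m_j(s)$, for $\ell\in\N$, we get
\begin{equation}\label{eq:extract}
k_j=2^{-j\ell\Df}\Lc^\ell\tilde k_j\quad(j\ge1),\qquad\text{where $\tilde k_j$ satisfies~\eqref{eq:kernel}.}
\end{equation}

Fix such a sequence $(m_j)$ with $\inf_s\sum_j\abs{m_j(2^{-j\Df}s)}>0$, and call its kernels $\psi_j$.

\begin{deff}
For $p\in(0,\infty)$, the space $F^{p,2}_0(G;Z)$ consists of the $f\in\Sr'(G;Z)$ for which $Sf=\big(\sum_{j\ge0}\abs{f*\psi_j}^2\big)^{1/2}$ lies in $L^p(G)$. Its quasi-norm is $\norm{Sf}_p$.
\end{deff}

Set $\omega(s)=\sum_j\abs{m_j(2^{-j\Df}s)}^2$. The functions $m_j'(s)=\overline{m_j(s)}/\omega(2^{j\Df}s)$ are bounded in $C_c^\infty(\R)$ and have the same supports as the $m_j$. Call their kernels $\psi_j'$. Then
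\begin{equation}\label{eq:repro}
f=\sum_{j\ge0}f*\psi_j*\psi_j'\qquad(f\in\Sr'(G;Z)).
\end{equation}
Indeed, take $u\in\Sr(G)$ and $k_j=\psi_j*\psi_j'$. By~\eqref{eq:extract} we may move any power of $\Lc$ onto $u$, so that $\sum_ju*\check k_j$ converges in $\Sr(G)$. Its sum is $u$ by the spectral theorem.

\section{Local Hardy Spaces and Atoms}\label{sec:3}

\begin{deff}
Take $\lambda'\ge0$. A \emph{bump at $(x,t)$}, where $x\in G$ and $t\in(0,1]$, is a function $u\in C^\infty(G)$ supported in $\overline B(x,t)$ such that $\norm{X_Iu}_\infty\le t^{-Q-d_I}$ whenever $d_I\le\lambda'$. For $f\in\Sr'(G;Z)$, set
\[
Mf(x)=\sup\{\abs{\langle f,u\rangle}\colon u\text{ is a bump at $(x,t)$ for some }t\in(0,1]\}.
\]
The space $h^p_{\lambda'}(G;Z)$ consists of the $f$ with $\norm f_{h^p_{\lambda'}}=\norm{Mf}_p<\infty$.
\end{deff}

The operators of degree at most $\mu$ form the finite-dimensional space spanned by the $X_I$ with $d_I\le\mu$. Writing $u(y)=\varphi(y^{-1}x)$, one therefore sees that $Mf$ is pointwise comparable with the function $\widetilde\Mc^{(\lambda',1)}f$ of~\cite[Definition 3.1]{CR}. Thus our spaces are those of~\cite{CR}. Being a supremum of continuous functions, $Mf$ is lower semicontinuous.

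For $q\in[1,\infty]$, let $\Lp^q(G;Z)$ be the space of $Z$-valued measures $f$ whose variation has a density $\abs f\in L^q(G)$, normed by $\norm f_q=\norm{\abs f}_q$. If $Z$ is a Hilbert space, this is $L^q(G;Z)$. For such an $f$, clearly $Mf\lesssim\Mc\abs f$. Conversely, take any $f\in\Sr'(G;Z)$ and $\phi=\phi^0$. Lemma~\ref{lem:moll} shows that $\abs{f*\phi_t}\lesssim Mf$ and that $f*\phi_t\to f$ in the sense of distributions. Hence $\abs{\langle f,u\rangle}\lesssim\int\abs uMf\,\dd\beta$ for $u\in C_c^\infty(G)$. In particular, $Mf=0$ only for $f=0$, and
\begin{equation}\label{eq:Lp}
h^p_{\lambda'}(G;Z)=\Lp^p(G;Z)\qquad\text{for }p>1 .
\end{equation}

\begin{deff}[{\cite[Definition 4.3]{CR}}]
Take $p\in(0,1]$, $q\in(1,\infty]$ and $\lambda>0$. A \emph{$(p,q,\rho,\lambda)$-atom} on $B=B(x_0,r)$ is an $a\in\Lp^q(G;Z)$ such that:
\begin{enumerate}
\item $\abs a=0$ outside $B$;
\item $\norm a_q\le\beta(B)^{1/q-1/p}$;
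\item if $r\le\rho$, then $\langle a,P_\alpha(x_0^{-1}\,\cdot\,)\rangle=0$ whenever $d_\alpha<\lambda$.
\end{enumerate}
\end{deff}

A $(p,\infty,\rho,\lambda)$-atom is a $(p,q,\rho,\lambda)$-atom for every $q$, and every atom satisfies $\norm a_1\le\beta(B)^{1-1/p}$.

\begin{lem}\label{lem:taylor}
Let $a$ be a $(p,q,\rho,\lambda)$-atom on $B(x_0,r)$, and set $k=[\lambda/\dd_0]+1$. For $u\in C^\infty(G)$ and $t\in(0,1]$,
\[
\abs{\langle a,u\rangle}\lesssim A\,\norm a_1(r/t)^\lambda,\qquad\text{where }A=\max_{\abs I\le k}\ \sup_{B(x_0,\max(r,t))}t^{d_I}\abs{X_Iu}.
\]
\end{lem}

\begin{proof}
This is trivial if $r>\min(c,\rho)t$. Otherwise $r\le\rho$ and $s=r/(ct)\le1$. By~\eqref{eq:box}, the points of $B(x_0,r)$ have the form $x_0\exp\delta_tv$ with $v\in\delta_sV$. By Lemma~\ref{lem:chart}, the derivatives of $U(v)=u(x_0\exp\delta_tv)$ of order at most $k$ are $\lesssim A$ on $V$. Expand $U$ at $0$ up to order $k-1$. On $\delta_sV$, the remainder is $\lesssim As^{k\dd_0}\le As^\lambda$, and each term with $d_\alpha\ge\lambda$ is $\lesssim As^{d_\alpha}\le As^\lambda$. The other terms are annihilated by $a$.
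\end{proof}

\begin{prop}\label{prop:atoms}
Take $p\in(0,1]$, $q\in(1,\infty]$, $\lambda>Q(1/p-1)$ and $\lambda'\ge\dd_M([\lambda/\dd_0]+1)$. Then $\norm a_{h^p_{\lambda'}}\lesssim1$ for every $(p,q,\rho,\lambda)$-atom $a$.
\end{prop}

\begin{proof}
Let $B=B(x_0,r)$ be the ball of $a$, and let $2B=B(x_0,2r)$. By H\"older's inequality,
\[
\int_{2B}(Ma)^p\,\dd\beta\lesssim\beta(2B)^{1-p/q}\norm{\Mc\abs a}_q^p\lesssim1 .
\]
Now suppose that $R=d(x,x_0)\ge2r$. A bump at $(x,t)$ vanishes on $B$ unless $t>R/2$. Hence $Ma(x)=0$ if $R\ge2$. If $R<2$, then Lemma~\ref{lem:taylor} applies, because $\abs I\le[\lambda/\dd_0]+1$ implies $d_I\le\lambda'$. It gives
\[
Ma(x)\lesssim\norm a_1r^\lambda R^{-Q-\lambda}\lesssim\beta(B)^{-1/p}(r/R)^{Q+\lambda}.
\]
Since $p(Q+\lambda)>Q$, summing over dyadic shells shows that the integral of $(Ma)^p$ over $\{2r\le R<2\}$ is $\lesssim r^Q/\beta(B)\lesssim1$.
\end{proof}

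\section{Atomic Decomposition}\label{sec:4}

From now on, $t_j=2^{-j}\min(\rho,1)/17$ for $j\ge0$.

\subsection{Stopping Scales}

The following lemma uses only the distance and the doubling property. It will be applied to the maximal function in this section, and to a square function in the next one.

\begin{lem}\label{lem:stop}
Take $p\in(0,1]$ and a lower semicontinuous $F\colon G\to[0,\infty]$ with $0<\norm F_p<\infty$. There is a countable family of balls $B_\nu=B(x_\nu,r_\nu)$ with $r_\nu\le\min(\rho,1)$, numbers $\theta_\nu>0$, and $1$-Lipschitz functions $0\le\sigma_\nu^-\le\sigma_\nu^+$ on $G$, such that the following hold:
\begin{enumerate}
\item $\sum_\nu\theta_\nu^p\,\beta(B_\nu)\lesssim\norm F_p^p$;
\item for each $j\ge0$, the sets $E_{\nu,j}=\{\sigma_\nu^-\le6t_j<\sigma_\nu^+\}$ form a partition of $G$, and $d(z,x_\nu)<r_\nu-6t_j$ for $z\in E_{\nu,j}$;
\item if $\sigma_\nu^-(x)<8t_j$, then $F(w)\le\theta_\nu$ for some $w\in B(x,16t_j)$.
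\end{enumerate}
\end{lem}

\begin{proof}
After adding to $F$ a positive continuous function with the same $L^p$ quasi-norm, we may assume that $F$ has a positive lower bound on every ball. For $k\in\mathbb Z$, set
\[
\Omega_k=\{F>2^k\},\qquad\varrho_k=\min\big(16t_0,\,d(\,\cdot\,,G\setminus\Omega_k)\big),
\]
where $d(\,\cdot\,,\emptyset)=\infty$. Choose a maximal family of points $x_{k,1},x_{k,2},\dots$ in the open set $\Omega_k$ such that the balls $B(x_{k,i},\varrho_k(x_{k,i})/9)$ are pairwise disjoint. For $\nu=(k,i)$, set
\[
r_\nu=\varrho_k(x_\nu),\qquad\theta_\nu=2^{k+1},\qquad\kappa_\nu=\big(r_\nu-d(\,\cdot\,,x_\nu)\big)_+ .
\]
Then $B_\nu\subseteq\Omega_k$, and $\sum_i\beta(B_{k,i})\lesssim\beta(\Omega_k)$ by~\eqref{eq:doubling}. This gives (1), since $\sum_k2^{kp}\beta(\Omega_k)\lesssim\norm F_p^p$.

Take $x\in\Omega_k$. By maximality, there is $i$ such that $s=d(x,x_{k,i})$ satisfies $9s\le\varrho_k(x)+\varrho_k(x_{k,i})\le2\varrho_k(x)+s$. Thus $s\le\varrho_k(x)/4$, and $\kappa_{k,i}(x)\ge\varrho_k(x)-2s\ge\varrho_k(x)/2$. Therefore
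\begin{equation}\label{eq:cones}
\sup_i\kappa_{k,i}\ge\varrho_k/2\qquad\text{on }G,
\end{equation}
where an empty supremum is $0$. Write $(k',i')\prec(k,i)$ if $k'>k$, or if $k'=k$ and $i'<i$. Define
\[
\sigma_\nu^-=\sup_{\nu'\prec\nu}\kappa_{\nu'},\qquad\sigma_\nu^+=\max(\sigma_\nu^-,\kappa_\nu).
\]
Then $z\in E_{\nu,j}$ if and only if $\nu$ is the first index with $\kappa_\nu(z)>6t_j$. Indices with this property exist by~\eqref{eq:cones}, because $\varrho_k(z)=16t_0$ when $-k$ is large. Their levels $k$ are bounded above, because $\kappa_{k,i}(z)>6t_j$ implies $B(z,6t_j)\subseteq\Omega_k$, while $\beta(\Omega_k)\to0$ as $k\to\infty$. Hence there is a first one, and (2) follows.

Finally, $\sigma_{k,i}^-\ge\varrho_{k+1}/2$ by~\eqref{eq:cones}. If $\sigma_{k,i}^-(x)<8t_j$, then $\varrho_{k+1}(x)<16t_j\le16t_0$, so that $B(x,16t_j)$ meets $G\setminus\Omega_{k+1}$. This is (3).
\end{proof}

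\subsection{The Decomposition Theorem}

\begin{teo}\label{teo:atomic}
Take $p\in(0,1]$, $q\in(1,\infty]$, $\lambda>Q(1/p-1)$ and $\lambda'\ge\dd_M([\lambda/\dd_0]+1)$. There is $C>0$ with the following property. For every Banach space $Z$ and every $f\in h^p_{\lambda'}(G;Z)$, there are $(p,q,\rho,\lambda)$-atoms $a_i$, on balls of radius at most $2\rho$, and numbers $\gamma_i\ge0$ such that
\[
f=\sum_i\gamma_ia_i,\qquad\sum_i\gamma_i^p\le C\norm f_{h^p_{\lambda'}}^p .
\]
The series converges both in $h^p_{\lambda'}(G;Z)$ and in $\Sr'(G;Z)$.
\end{teo}

\begin{proof}
We may assume that $q=\infty$ and $f\ne0$. Apply Lemma~\ref{lem:stop} to $F=Mf$, and set $c_\nu=\theta_\nu\beta(B_\nu)^{1/p}$. Then $\sum_\nu c_\nu^p\lesssim\norm{Mf}_p^p$, and in particular $\sum_\nu c_\nu<\infty$. Fix an integer $N\ge\lambda+Q/p$ and functions $\phi^\alpha$ as in~\eqref{eq:dual}, and set
\[
\Phi_j=(\phi^0)_{t_j},\qquad\Phi_{-1}=0,\qquad\Psi_j=\Phi_j-\Phi_{j-1}\qquad(j\ge0).
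\]
Both $\Phi_j$ and $\Psi_j$ are supported in $B(e,t_j)$, and $\int\Phi_j\,\dd\beta=1$.

\textsc{Step I: the building blocks.} Suppose that $u$ is supported in $B(x,t_j)$ and that $\norm{X_Iu}_\infty\le At_j^{-Q-d_I}$ for $d_I\le\lambda'$. Then $u/(17^{Q+\lambda'}A)$ is a bump at $(w,17t_j)$ for every $w\in B(x,16t_j)$. By Lemma~\ref{lem:stop}(3),
\begin{equation}\label{eq:test}
\abs{\langle f,u\rangle}\lesssim A\theta_\nu\qquad\text{if }\sigma_\nu^-(x)<8t_j .
\end{equation}
For a Borel set $E\subseteq G$, define the smooth function
\[
T_jE=\big[(\chi_E*\Phi_j)f\big]*\Psi_j,\quad\text{that is,}\quad T_jE(x)=\big\langle f,(\chi_E*\Phi_j)\,\check\Psi_j(x^{-1}\,\cdot\,)\big\rangle .
\]
It is additive in $E$, and
\begin{equation}\label{eq:local}
T_jE(x)=\begin{cases}(f*\Psi_j)(x)&\text{if }B(x,2t_j)\subseteq E,\\0&\text{if }B(x,2t_j)\cap E=\emptyset.\end{cases}
\end{equation}
Since $\norm{X_I(\chi_E*\Phi_j)}_\infty\le\norm{X_I\Phi_j}_1\lesssim t_j^{-d_I}$, Lemma~\ref{lem:moll}(1), Leibniz's rule and~\eqref{eq:test} give, uniformly in $E$,
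\begin{equation}\label{eq:block}
\abs{T_jE(x)}+\abs{(f*\Phi_j)(x)}\lesssim\theta_\nu\qquad\text{if }\sigma_\nu^-(x)<8t_j .
\end{equation}

\textsc{Step II: size.} We claim that, for every $J\ge0$,
\begin{equation}\label{eq:size}
\Big\lvert\sum_{j\le J}T_jE_{\nu,j}\Big\rvert\lesssim\theta_\nu\chi_{B_\nu}.
\end{equation}
The sum vanishes outside $B_\nu$, by~\eqref{eq:local} and Lemma~\ref{lem:stop}(2). It is the difference of the two functions
\[
g=\sum_{j\le J}T_j\{\sigma\le6t_j\},\qquad\sigma=\sigma_\nu^-\text{ or }\sigma=\sigma_\nu^+,
\]
so it suffices to bound $g(x)$. Since $\sigma$ is $1$-Lipschitz, \eqref{eq:local} shows that the $j$-th term equals $(f*\Psi_j)(x)$ if $\sigma(x)\le4t_j$, and vanishes if $\sigma(x)\ge8t_j$. The terms of the first kind, if there are any, telescope to $(f*\Phi_i)(x)$ for some $i$ with $\sigma(x)\le4t_i$. At most one $j$ satisfies $4t_j<\sigma(x)<8t_j$. Thus $g(x)$ is a sum of at most two terms, and~\eqref{eq:block} applies to both because $\sigma_\nu^-\le\sigma$. This proves~\eqref{eq:size}.

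\textsc{Step III: approximate cancellation.} Take $u\in C_c^\infty(G)$, and set $m=N+[\lambda']$. Writing $\chi_E*\Phi_j=\int_E\Phi_j(z^{-1}\,\cdot\,)\,\dd\beta(z)$, we find
\begin{equation}\label{eq:pair}
\langle T_jE,u\rangle=\int_E\big\langle f,\Phi_j(z^{-1}\,\cdot\,)\,(u*\check\Psi_j)\big\rangle\,\dd\beta(z).
\end{equation}
The integrand is continuous and compactly supported. By Lemma~\ref{lem:moll}(2),
\[
\norm{u*\check\Psi_j}_{([\lambda'])}\lesssim t_j^N\norm u_{(m)};
\]
this also holds for $j=0$, since $t_0$ is a constant. Hence, by~\eqref{eq:test}, the integrand is $\lesssim\theta_\nu t_j^N\norm u_{(m)}$ on $E_{\nu,j}$. Now $E_{\nu,j}\subseteq B_\nu$, and $E_{\nu,j}$ is empty unless $t_j<r_\nu$. Since $r_\nu^N\lesssim r_\nu^\lambda\beta(B_\nu)^{1/p}$, we obtain
\begin{equation}\label{eq:small}
\sum_j\abs{\langle T_jE_{\nu,j},u\rangle}\lesssim\theta_\nu r_\nu^N\beta(B_\nu)\norm u_{(m)}\lesssim c_\nu r_\nu^\lambda\beta(B_\nu)\norm u_{(m)} .
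\end{equation}
Thus $b_\nu=\sum_jT_jE_{\nu,j}$ is a well-defined $Z$-valued distribution. By~\eqref{eq:size}, $\abs{\langle b_\nu,u\rangle}\lesssim\theta_\nu\int_{B_\nu}\abs u\,\dd\beta$. This means that $b_\nu\in\Lp^\infty(G;Z)$ and $\abs{b_\nu}\lesssim\theta_\nu\chi_{B_\nu}$.

The right-hand side of~\eqref{eq:small} is summable in $\nu$, so we may exchange the sums over $\nu$ and $j$. Using~\eqref{eq:pair}, Lemma~\ref{lem:stop}(2) and Lemma~\ref{lem:moll}(2), we get
\begin{equation}\label{eq:sum}
\sum_\nu\langle b_\nu,u\rangle=\sum_j\langle T_jG,u\rangle=\lim_{J\to\infty}\langle f,u*\check\Phi_J\rangle=\langle f,u\rangle .
\end{equation}

\textsc{Step IV: exact moments.} Note that $d_\alpha<\lambda$ implies $\abs\alpha<N$, and define
\[
e_\nu=\sum_{d_\alpha<\lambda}r_\nu^{-d_\alpha}\,\big\langle b_\nu,P_\alpha(x_\nu^{-1}\,\cdot\,)\big\rangle\,(\phi^\alpha)_{r_\nu}(x_\nu^{-1}\,\cdot\,).
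\]
This function is supported in $B_\nu$. By~\eqref{eq:dual}, $\langle b_\nu-e_\nu,P_\alpha(x_\nu^{-1}\,\cdot\,)\rangle=0$ whenever $d_\alpha<\lambda$. By~\eqref{eq:small} and Lemma~\ref{lem:moll}(1),
\[
\norm{e_\nu}_\infty\lesssim r_\nu^{-\lambda}\cdot c_\nu r_\nu^\lambda\beta(B_\nu)\cdot r_\nu^{-Q}\lesssim c_\nu\lesssim\theta_\nu .
\]
Therefore, for a suitable constant $C'$, the quotient $(b_\nu-e_\nu)/(C'c_\nu)$ is an atom on $B_\nu$. Likewise, $e_\nu/(C'c_\nu)$ is an atom on $B(x_\nu,2\rho)$, where no moment condition is imposed. Enumerate all these atoms as $(a_i)$, and let $\gamma_i$ be the corresponding number $C'c_\nu$. Then $\sum_i\gamma_i^p\lesssim\norm{Mf}_p^p$.

By~\eqref{eq:small} and the bound on $e_\nu$, we have $\abs{\langle a_i,u\rangle}\lesssim\norm u_{(m)}$. Hence $\sum_i\gamma_ia_i$ converges in $\Sr'(G;Z)$, and its sum is $f$ by~\eqref{eq:sum}. Consequently $M(f-\sum_{i\le k}\gamma_ia_i)\le\sum_{i>k}\gamma_iMa_i$, and Proposition~\ref{prop:atoms} gives convergence in $h^p_{\lambda'}(G;Z)$.
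\end{proof}

\begin{oss}
Theorem~\ref{teo:atomic} contains~\cite[Theorem 4.19]{CR}. There it is assumed that $\lambda'\ge\dd_M([\mu/\dd_0]+1)$, where either $\mu=\lambda\le\dd_0$, or $G$ is $\ell$-step nilpotent and $\mu=\dd_M[\lambda/\dd_0]\max(1,\ell-1)$. In both cases $[\mu/\dd_0]\ge[\lambda/\dd_0]$.\footnote{The printed statement has $\min$ in place of $\max$. For $\ell\ge2$ our hypothesis follows with either reading. For $\ell=1$ the minimum must be a misprint: if $G=\R$, $\lambda'=1$ and $p<1/2$, then the derivative of the Dirac mass lies in $h^p_1$, but it is not a limit in $h^p_1$ of bounded functions.}
\end{oss}

\begin{cor}\label{cor:indep}
Take $p\in(0,1]$. The spaces $h^p_{\lambda'}(G;Z)$ with $\lambda'\ge\dd_M([Q(1/p-1)/\dd_0]+1)$ coincide, and their quasi-norms are equivalent.
\end{cor}

\begin{proof}
Take $\lambda$ slightly larger than $Q(1/p-1)$. Apply Theorem~\ref{teo:atomic} with one value of $\lambda'$, and Proposition~\ref{prop:atoms} with another.
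\end{proof}

We denote this common space by $h^p(G;Z)$. For $p>1$, we use the same symbol for the space in~\eqref{eq:Lp}.

\section{Identification with the Triebel--Lizorkin Space}\label{sec:5}

We keep the notation of Subsection~\ref{sub:TL}. We shall use two classical theorems, for which we refer to~\cite{GLY} in the setting of doubling spaces.
\begin{itemize}
\item The Fefferman--Stein inequality: for $s\in(1,\infty)$, the map $(g_j)\mapsto(\Mc g_j)$ is bounded on $L^2(G;\ell^s)$.
\item The Calder\'on--Zygmund theorem, which is needed only for $p>1$. Let $K$ be an integrable kernel whose values are operators between two Hilbert spaces. Suppose that $f\mapsto f*K$ has norm at most $A$ on $L^2$, and that
\[
\int_{\abs w_*>2\abs y_*}\norm{K(wy)-K(w)}\,\dd\beta(w)\le A\qquad(y\in G),
\]
and likewise for $\check K$. Then $f\mapsto f*K$ has norm at most $C_pA$ on $L^p$ for $p\in(1,\infty)$.
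\end{itemize}

The next lemma is a form of Peetre's inequality~\cite{Pe}. We include the standard proof, which goes back to~\cite{ST}.

\begin{lem}\label{lem:peetre}
Take $p\in(0,1]$ and $f\in F^{p,2}_0(G;Z)$, and set $u_j=f*\psi_j$. Then each $u_j$ is bounded, and the lower semicontinuous function
\[
F(x)=\Big(\sum_j\sup_{B(x,16t_j)}\abs{u_j}^2\Big)^{1/2}
\]
satisfies $\norm F_p\lesssim\norm{Sf}_p$.
\end{lem}

\begin{proof}
For $L>0$, set $u_j^*(x)=\sup_y\abs{u_j(y)}(1+2^jd(x,y))^{-L}$. Take $m\in C_c^\infty(\R)$ equal to $1$ on the supports of all the $m_j$. Then $u_j=u_j*k_j$, where $k_j$ is the kernel of $m(2^{-j\Df}\Lc)$. By~\eqref{eq:kernel} and the triangle inequality,
\[
u_j^*(x)\le C_L2^{jQ}\int\abs{u_j(z)}(1+2^jd(x,z))^{-L}\,\dd\beta(z).
\]
Take $s\in(0,1]$. If $u_j^*(x)<\infty$, we may extract a factor $u_j^*(x)^{1-s}$ from the integral and divide, which gives
\[
u_j^*(x)^s\le C_L2^{jQ}\int\abs{u_j(z)}^s(1+2^jd(x,z))^{-Ls}\,\dd\beta(z).
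\]
Since $u_j$ grows at most polynomially, this holds for some $L$ depending on $f$. With $s=p$, it shows that $u_j$ is bounded. Hence $u_j^*$ is finite for every $L$. Now take $s=p/2$ and fix $L>D/s$. By~\eqref{eq:doubling}, $(u_j^*)^{p/2}\lesssim\Mc(\abs{u_j}^{p/2})$. Since $F^2\lesssim\sum_j(u_j^*)^2$, the Fefferman--Stein inequality on $L^2(G;\ell^{4/p})$ completes the proof.
\end{proof}

\begin{teo}\label{teo:TL}
Take $p\in(0,\infty)$ and a Hilbert space $H$. Then
\[
h^p(G;H)=F^{p,2}_0(G;H),
\]
with equivalent quasi-norms.
\end{teo}

\begin{proof}
By the spectral theorem and duality, for $H$-valued functions,
\begin{equation}\label{eq:L2}
\norm{Sg}_2\lesssim\norm g_2,\qquad\Big\lVert\sum_jg_j*\psi_j'\Big\rVert_2^2\lesssim\sum_j\norm{g_j}_2^2 .
\end{equation}
For $f\in\Sr'(G;H)$, set $u_j=f*\psi_j$ and $f_J=\sum_{j\le J}u_j*\psi_j'$. By~\eqref{eq:repro} and Fatou's lemma,
\begin{equation}\label{eq:fatou}
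\norm{Mf}_p\le\liminf_{J\to\infty}\norm{Mf_J}_p .
\end{equation}
In Steps I and II we assume that $p\le1$. We fix $\ell\in\N$ with $\lambda=\ell\Df>D/p$, and we take $\lambda'=\dd_M([\lambda/\dd_0]+1)>\lambda$, as Corollary~\ref{cor:indep} allows. We shall twice use the following fact. If $B=B(x_0,r)$, and if $g\ge0$ satisfies
\begin{equation}\label{eq:mol}
\norm g_2\lesssim A\beta(B)^{1/2},\qquad g(x)\lesssim A\Big(\frac r{d(x,x_0)}\Big)^{Q+\lambda}\quad\text{for }x\notin2B,
\end{equation}
then $\norm g_p^p\lesssim A^p\beta(B)$. This follows from H\"older's inequality on $2B$, and from~\eqref{eq:doubling} on the dyadic shells around it.

\textsc{Step I: $h^p\subseteq F^{p,2}_0$.} If $f=\sum_i\gamma_ia_i$ as in Theorem~\ref{teo:atomic}, then $Sf\le\sum_i\gamma_iSa_i$. It therefore suffices to show that $\norm{Sa}_p\lesssim1$ for every $(p,\infty,\rho,\lambda)$-atom $a$ on a ball $B=B(x_0,r)$ with $r\le2\rho$. Suppose that $R=d(x,x_0)\ge2r$. For $y\in B(x_0,\max(r,2^{-j}))$ one has $1+2^jd(x,y)\ge(1+2^jR)/2$. Lemma~\ref{lem:taylor}, with $t=2^{-j}$ and $u=\check\psi_j(x^{-1}\,\cdot\,)$, and~\eqref{eq:kernel} then give
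\[
\abs{(a*\psi_j)(x)}\lesssim\norm a_1r^\lambda\,2^{j(Q+\lambda)}(1+2^jR)^{-Q-\lambda-1}.
\]
Summing over $j$, we get $Sa(x)\lesssim\beta(B)^{-1/p}(r/R)^{Q+\lambda}$. Together with~\eqref{eq:L2}, this shows that $g=Sa$ satisfies~\eqref{eq:mol} with $A=\beta(B)^{-1/p}$.

\textsc{Step II: $F^{p,2}_0\subseteq h^p$.} We first check that
\begin{equation}\label{eq:Mpsi}
M\psi_j'(x)\lesssim2^{-j\lambda}\abs x_*^{-Q-\lambda}.
\end{equation}
Let $u$ be a bump at $(x,t)$. If $t\le\abs x_*/2$, then $\abs{\langle\psi_j',u\rangle}\lesssim\sup_{\abs y_*\ge\abs x_*/2}\abs{\psi_j'(y)}$, and~\eqref{eq:kernel} gives the bound. If $t>\abs x_*/2$ and $j\ge1$, then~\eqref{eq:extract} gives
\[
\abs{\langle\psi_j',u\rangle}\lesssim2^{-j\lambda}\norm{(\Lc^\dag)^\ell u}_\infty\lesssim2^{-j\lambda}t^{-Q-\lambda}.
\]
The final bound is trivial for $j=0$, since $t\le1$. This proves~\eqref{eq:Mpsi}.

Now take a non-zero $f\in F^{p,2}_0(G;H)$, and apply Lemma~\ref{lem:stop} to the function $F$ of Lemma~\ref{lem:peetre}. If $z\in E_{\nu,i}$, then there is $w\in B(z,16t_i)$ with $F(w)\le\theta_\nu$. Since $z\in B(w,16t_j)$ for all $j\le i$, we get $\sum_{j\le i}\abs{u_j(z)}^2\le\theta_\nu^2$. Hence
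\begin{equation}\label{eq:tent}
\sum_j\chi_{E_{\nu,j}}\abs{u_j}^2\le\theta_\nu^2\chi_{B_\nu}.
\end{equation}
Fix $J$, and set $g_\nu=\sum_{j\le J}(\chi_{E_{\nu,j}}u_j)*\psi_j'$. Since the $u_j$ are bounded, $f_J=\sum_\nu g_\nu$ in the sense of distributions, so that $Mf_J\le\sum_\nu Mg_\nu$. By~\eqref{eq:L2} and~\eqref{eq:tent},
\[
\norm{Mg_\nu}_2\lesssim\norm{g_\nu}_2\lesssim\theta_\nu\beta(B_\nu)^{1/2}.
\]
By left invariance, $M(v*\psi_j')\le\abs v*M\psi_j'$ for integrable $v$. If $R=d(x,x_\nu)\ge2r_\nu$, then~\eqref{eq:Mpsi} and~\eqref{eq:tent} therefore give
\[
Mg_\nu(x)\lesssim\theta_\nu\beta(B_\nu)\sum_{j\colon t_j<r_\nu}2^{-j\lambda}R^{-Q-\lambda}\lesssim\theta_\nu(r_\nu/R)^{Q+\lambda}.
\]
Thus $Mg_\nu$ satisfies~\eqref{eq:mol} with $A=\theta_\nu$, and
\[
\norm{Mf_J}_p^p\lesssim\sum_\nu\theta_\nu^p\beta(B_\nu)\lesssim\norm F_p^p\lesssim\norm{Sf}_p^p .
\]
We conclude by~\eqref{eq:fatou}.

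\textsc{Step III: $p>1$.} Let $k_j$ be any one of $\psi_j$, $\psi_j'$, $\check\psi_j$, $\check\psi_j'$. Then
\[
\int_{\abs w_*>2\abs y_*}\abs{k_j(wy)-k_j(w)}\,\dd\beta(w)\lesssim\min\big(2^j\abs y_*,(2^j\abs y_*)^{-1}\big).
\]
Indeed, if $2^j\abs y_*\ge c$, this follows from the decay in~\eqref{eq:kernel}. Otherwise $y=\exp v$ with $\abs{v_i}\lesssim\abs y_*^{d_i}$, and the integral is at most $\sum_i\abs{v_i}\norm{X_ik_j}_1\lesssim2^j\abs y_*$. The sum of these bounds over $j$ is $\lesssim1$. By~\eqref{eq:L2} and the Calder\'on--Zygmund theorem, the operators
\[
g\mapsto(g*\psi_j)_{j\le J},\qquad(g_j)_{j\le J}\mapsto\sum_{j\le J}g_j*\psi_j'
\]
are bounded between $L^p(G;H)$ and $L^p(G;\ell^2(H))$, uniformly in $J$. In view of~\eqref{eq:Lp}, the first one gives $\norm{Sf}_p\lesssim\norm f_{h^p}$. The second one gives $\norm{Mf_J}_p\lesssim\norm{f_J}_p\lesssim\norm{Sf}_p$, and~\eqref{eq:fatou} completes the proof.
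\end{proof}

\end{document}
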